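\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\hol}{\operatorname{hol}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\RP}{\mathbb{RP}^2}

\title{The master field and the large-$N$ Makeenko--Migdal equation\\ on all compact surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Wilson loops of two-dimensional Yang--Mills theory have a deterministic large-$N$ limit on every compact surface, orientable or not, for each classical series of structure groups. The limit is computed on the universal cover and satisfies the factorized Makeenko--Migdal equation. Boundary holonomies may be constrained, unless filling in the constrained circles produces a sphere or a projective plane.
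\end{abstract}

\section{Introduction}

Two-dimensional Yang--Mills theory attaches to each loop $L$ in a surface $\Sigma$ a random holonomy $\hol(L)$ in a compact group $K$. For loops drawn in a graph, the law of the holonomies is given by the heat-kernel formulas of B.~Driver \cite{Dr} and A.~Sengupta \cite{Sen}; see T.~L\'evy \cite{LevyMarkov} for a general account. In this paper $K$ is one of $U(N)$, $SU(N)$, $SO(N)$ and $Sp(N/2)$, always viewed as a group of $N\times N$ complex matrices. Its metric is
\[
\langle X,Y\rangle=\tfrac{\beta N}{2}\operatorname{trace}(X^*Y),
\]
with $\beta=2$ for the first two series and $\beta=1$ for the last two. The Wilson loop is $W_L=\tr(\hol(L))$, where $\tr=N^{-1}\operatorname{trace}$.

Suppose that $L$ has a simple crossing at $v$, which cuts it into loops $L_1$ and $L_2$. Let $t_1,\dots,t_4$ be the areas of the faces around $v$ in cyclic order, starting between the two outgoing strands. We write
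\[
D_v=\frac{\partial}{\partial t_1}-\frac{\partial}{\partial t_2}+\frac{\partial}{\partial t_3}-\frac{\partial}{\partial t_4},
\]
understood as a directional derivative. Driver, Gabriel, Hall and Kemp \cite{DGHK} proved the Makeenko--Migdal equation \cite{MM}
\begin{equation}\label{MMN}
D_v\,\E\{W_L\}=\E\{W_{L_1}W_{L_2}\}
\end{equation}
for $U(N)$ on any compact surface, with or without constraints on the boundary holonomies. This equation does not close, since it involves the expectation of a product. They left open whether $W_L$ has a deterministic limit $\Phi(L)$, the \emph{master field} of I.~M.~Singer \cite{Sing}, and whether the limit satisfies
\begin{equation}\label{MMinf}
D_v\Phi(L)=\Phi(L_1)\Phi(L_2).
\end{equation}

In the plane, the master field had been constructed by Anshelevich and Sengupta \cite{AS} and by L\'evy \cite{LevyMaster}. Dahlqvist and Norris \cite{DN} then treated the sphere with $K=U(N)$; see also Hall \cite{Hall}. They announced extensions to other groups and to the projective plane, which we have not found in the literature. Dahlqvist and Lemoine \cite{DL1,DL2} treated the torus, and loops contained in a disc in higher genus, for all classical groups. They conjectured convergence on all closed orientable surfaces, with a formula in terms of the universal cover \cite[Conjectures 1.1 and 1.3]{DL2}. Recently Dahlqvist \cite{Da}, building on work of Magee \cite{Magee}, proved this in genus at least two for $U(N)$ and $SU(N)$.

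The purpose of this paper is to remove the restrictions on the surface and on the group. A graph in $\Sigma$ is called \emph{admissible} if it contains the boundary and its faces are open discs.

\begin{theorem}[Large-$N$ Makeenko--Migdal Equation for Surfaces]\label{main}
Let $\Sigma$ be a compact connected surface, orientable or not, possibly with boundary, and let $K$ run through one of the four classical series. Constrain the holonomies around some of the boundary circles (possibly none) to conjugacy classes whose spectral measures converge as $N\to\infty$. Let $\hat\Sigma$ be obtained by gluing a disc to each constrained circle. If there is at least one constraint, assume that $\hat\Sigma$ is neither $S^2$ nor $\RP$.

Then, for every loop $L$ in an admissible graph, $\E|W_L-\Phi(L)|^2\to0$ as $N\to\infty$, where
\begin{equation}\label{lift}
\Phi(L)=\begin{cases}\tilde\Phi(\tilde L)&\text{if $L$ is contractible in $\hat\Sigma$,}\\ 0&\text{otherwise.}\end{cases}
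\end{equation}
Moreover, $\Phi$ satisfies \eqref{MMinf} at every simple crossing in the interior of $\Sigma$.
\end{theorem}

Here $\tilde L$ is a lift of $L$ to the universal cover $\tilde\Sigma$ of $\hat\Sigma$, which carries the lifted areas. If $\tilde\Sigma$ is a sphere, $\tilde\Phi$ is the master field of \cite{DN}. Otherwise it is the planar master field, with a defect at each lift of a glued disc (Section~\ref{planar.sec}). In particular, $\Phi$ does not depend on the series of groups.

Without constraints, the theorem has no exceptions, and it proves both conjectures of \cite{DL2} for loops in graphs. To our knowledge it is new for closed non-orientable surfaces, for $SO(N)$ and $Sp(N/2)$ in every genus other than one, and for surfaces whose boundary is entirely constrained. It does not cover a sphere or projective plane with holes that are \emph{all} constrained, and we leave that case open.

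When $\hat\Sigma$ is closed and has Euler characteristic at most zero, our proof is independent of \cite{DL2,Da,Magee} and does not use \eqref{MMN}. We cut along one simple closed curve and reglue with a random twist, in the sense of Goldman \cite{Go}, given by random signs on the spectrum of the holonomy of the curve. The twist preserves the measure, and averaging over it determines every Wilson loop from those of the cut surface. That such averaging produces freeness with amalgamation is in the spirit of Popa \cite{Popa} and of Anderson and Farrell \cite{AF}. The comparison of the cut surface with a product measure extends an idea of \cite{DL1}.

For $S^2$ and $\RP$ we use the $U(N)$ theorem of \cite{DN} as an input. We also adapt the contour integrals of \cite{DN}, the area-shrinking argument of \cite{DN,Hall}, and the insertion of curls from \cite{DL2}.

\section{Yang--Mills theory on surfaces}

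Let $\rho_t=\sum_\lambda d_\lambda e^{-tc_\lambda/2}\chi_\lambda$ be the heat kernel of $K$ relative to normalized Haar measure. Here $\chi_\lambda$, $d_\lambda$ and $c_\lambda$ are the character, dimension and Casimir eigenvalue of the representation $\lambda$. The spectral measure of $g\in K$ is denoted $\mu_g$. Constants $c,C>0$ never depend on $N$.

\subsection{The Yang--Mills measure on a graph}

Let $\G$ be an admissible graph with base vertex $o$. We multiply edge variables in the order in which the edges are traversed; transposition gives the opposite convention of \cite{DGHK}. Thus $\hol$ is a homomorphism from the free group $\Lambda=\pi_1(\G,o)$ to $K$. We often use the same letter for a loop and its holonomy.

We regard the discs glued to constrained circles as extra faces, called \emph{caps}. For an ordinary face $F$ of area $t_F$, put $\nu_F=\rho_{t_F}(g)\,dg$. For a cap, let $\nu_F$ be the invariant probability measure on the prescribed class. The Yang--Mills measure is
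\begin{equation}\label{YM}
Z^{-1}\prod_F\nu_F(\hol(\partial F))\,d\mathbf x,
\end{equation}
where $d\mathbf x$ is Haar measure on the edge variables and the caps are read as $\delta$-constraints \cite[Section 2.2]{DGHK}. It is invariant under subdivision \cite{LevyMarkov}. We may therefore take graphs to be piecewise smooth and refine them at will. Moving area across an edge not used by $L$ does not change the law of $W_L$.

A \emph{lasso} around $F$ is a conjugate in $\Lambda$ of $(\partial F)^{\pm1}$. On a closed surface with faces $F_1,\dots,F_f$, listed in any order, there is a presentation
\begin{equation}\label{pres}
\Lambda=\langle x_1,\dots,x_r,u_1,\dots,u_f\mid u_1\cdots u_f=w(x)\rangle,
\end{equation}
with $u_i$ a lasso around $F_i$. (Contract a spanning tree and merge the faces along a dual spanning tree; see \cite[Section 2.4]{LevyMarkov}.) For $S^2$ we have $w=1$, and for $\RP$ we have $r=1$ and $w=x^2$.

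Nielsen moves preserve Haar measure, so any free basis of $\Lambda$ has independent Haar holonomies under $d\mathbf x$. Hence, if $F_f$ is an ordinary face, \eqref{YM} is obtained as follows: take the $x_j$ Haar and the $u_i$, $i<f$, of law $\nu_{F_i}$, all independent, and weight by $\rho_{t_{F_f}}(u_f)$. This description extends the measure continuously to area vectors with some zero entries, provided the total area is positive. A face of area zero has trivial holonomy.

The abstract Makeenko--Migdal equation \cite[Section 3]{DGHK} holds for every $K$. It states that $D_v\E f=-\E\{\nabla^{a_1}\cdot\nabla^{a_2}f\}$ for smooth $f$ with extended gauge invariance at $v$, where $a_1,a_2$ are the variables of the outgoing edges. We apply it to $f=W_L$ and $f=|W_L|^2$. The gradients of $W_L$ are $O(1/N)$. Also $\sum_XXMX=-\tr(M)I+O(1/N)$ for unitary $M$, where $X$ runs over an orthonormal basis of the Lie algebra. So, uniformly in the areas,
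\begin{equation}\label{MM2}
\begin{aligned}
D_v\E\{W_L\}&=\E\{W_{L_1}W_{L_2}\}+O(1/N),\\
D_v\E|W_L|^2&=2\operatorname{Re}\E\{W_{L_1}W_{L_2}\overline{W_L}\}+O(1/N).
\end{aligned}
\end{equation}

\subsection{Estimates uniform in $N$}

We use three standard facts.

\smallskip\noindent\textbf{(A)} Independent conjugation-invariant elements of $K$ with convergent spectral measures are asymptotically free, in probability. Independent Haar elements converge to free Haar unitaries, free from any independent bounded family with a limiting distribution. Under $\rho_t$, the spectral measure converges to the law of free unitary Brownian motion, whose mean is $e^{-t/2}$. See \cite{Vo,CS,Bi,LevyMaster}.

\smallskip\noindent\textbf{(B)} Haar measure satisfies a logarithmic Sobolev inequality with constant independent of $N$ \cite[Theorem 5.16]{Me}. So does $\rho_t(g)\,dg$, because the Ricci curvature is nonnegative \cite{BGL}. The invariant measure on a class is a $2$-Lipschitz image of Haar measure. Hence, under a product of such measures, the normalized trace of a fixed word deviates from its mean by more than $\varepsilon$ with probability at most $Ce^{-c\varepsilon^2N^2}$. Also, by Gross's hypercontractivity theorem \cite{BGL}, for each $\delta>0$ there is $p>1$, independent of $N$ and $\lambda$, with $\|\chi_\lambda\|_{L^{2p}}\le e^{\delta c_\lambda/8}$.

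\smallskip\noindent\textbf{(C)} Highest weights are integer vectors with at most $N$ entries, and $c_\lambda\ge N^{-1}\sum_i\lambda_i^2-1$. (For $SU(N)$, take the representative with mean in $[0,1)$.) Thus $\sum_\lambda e^{-\delta c_\lambda}=e^{O(N\log N)}$ for each $\delta>0$.

\begin{lemma}\label{lip}
For each $t>0$ we have $|\nabla\log\rho_t|\le C_tN$, both on $K$ and on $\mathrm{Spin}(N)$. Moreover, the distance in $K$ from $g$ to the conjugacy class of $g'$ is at most $C(N\,d_W(\mu_g,\mu_{g'})^{1/2}+N^{1/2})$, where $d_W$ is the quadratic Wasserstein distance on the circle.
\end{lemma}

\begin{proof}
These groups have nonnegative Ricci curvature, dimension at most $N^2$ and diameter $O(N)$. The Li--Yau inequality \cite{LY} gives
\[
\sup\rho_{t/2}\le 2^{\dim/2}e^{\operatorname{diam}^2/t}\,\inf\rho_t .
\]
Hamilton's estimate \cite[Theorem 1.1]{Ham} gives $\frac t4|\nabla\log\rho_t|^2\le\log(\sup\rho_{t/2}/\rho_t)$. The first claim follows.

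For the second, match the eigenvalues optimally; for $SO$ and $Sp$, match the angles in $[0,\pi]$. The squared cost is $O(N^2d_W^2)$. For $SO(2n)$ one angle may have to change sign, which adds $O(N)$. For $SU(N)$ the angle differences sum to $2\pi j$ with $|j|\le Nd_W$. Shifting $|j|$ of them by $2\pi$ restores the sum to zero and adds $O(N|j|)$.
\end{proof}

\subsection{The planar field and unconstrained boundaries}\label{planar.sec}

Suppose that $\tilde\Sigma$ is not a sphere. Lift $\G$ and the measures $\nu_F$ to $\tilde\Sigma$. On a finite simply connected subcomplex, \eqref{YM} is a probability measure with $Z=1$. These measures are consistent as the subcomplex grows, because a face with a free edge can be integrated out. We call the resulting law the \emph{planar measure}. Without caps it is the measure of \cite{Dr}.

A basis of lassos of such a subcomplex has independent holonomies. By (A), planar Wilson loops therefore converge in probability, and $\tilde\Phi$ denotes the limit. It is a polynomial in the moments of the limiting spectral measures of the faces, and hence continuous in the areas.

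\begin{proposition}\label{free}
If some boundary circle of $\Sigma$ is unconstrained, then $W_L\to\Phi(L)$ in probability for every $L$.
\end{proposition}

\begin{proof}
Give each face an exit edge, so that repeatedly crossing exit edges leads from any face to an unconstrained circle. Deleting the exit edges leaves a graph $\mathbb S$ onto which $\hat\Sigma$ deformation retracts. Fix a spanning tree of $\mathbb S$. Let $x_j$ be the loops defined by the other edges of $\mathbb S$, and let $u_F$ be a lasso around $F$ with its stem in the tree. These loops form a free basis of $\Lambda$, and their holonomies are independent. By (A), $W_L\to\tau(L)$, where $\tau$ is the free product trace.

The $x_j$ generate a copy $X$ of $\pi_1(\hat\Sigma)$. By freeness, $\tau(L)=0$ if $L$ has nontrivial image in $X$, and the elements $gu_Fg^{-1}$, $g\in X$, are free. These elements generate the contractible loops. Their lifts are lassos around the distinct faces of $\tilde\Sigma$, with stems in the tree $\tilde{\mathbb S}$. Any finitely many of them belong to a lasso basis of a finite simply connected subcomplex: take a large subtree of $\tilde{\mathbb S}$, and all faces leading to the same boundary edges as the given ones. They are thus free under $\tilde\Phi$ too, with the same marginals. So $\tau=\Phi$.
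\end{proof}

\section{The large-$N$ limit in the aspherical case}\label{asph.sec}

In this section $\hat\Sigma$ is closed and is neither $S^2$ nor $\RP$. We write $\|Y\|_p^p=\tr|Y|^p$, and use the same notation for other normalized traces.

\subsection{An abstract averaging inequality}

\begin{lemma}\label{signs}
Let $P_1,\dots,P_m$ be orthogonal projections with sum $I$. Let $U=\sum_i\varepsilon_iP_i$, where the $\varepsilon_i$ are independent uniform signs. For contractions $Y_1,\dots,Y_n$, put
\[
\Theta=\max_p\sum_{i,j}\|P_iY_pP_j\|_4^4 .
\]
Then
\[
\E\,|\tr(UY_1UY_2\cdots UY_n)|^2\le C_n\big(\Theta^{1/2}+\max_i\tr P_i\big).
\]
\end{lemma}

\begin{proof}
Flipping $\varepsilon_i$ changes the trace by at most $2n\tr P_i$. By the Efron--Stein inequality, the variance is at most $C_n\max_i\tr P_i$.

By the moment-cumulant formula, the mean is a fixed linear combination of the sums
\[
S_\pi=\sum_{i\text{ constant on the blocks of }\pi}\tr(P_{i_1}Y_1\cdots P_{i_n}Y_n),
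\]
where $\pi$ is a partition of $\{1,\dots,n\}$ without singletons. We show that $|S_\pi|\le\Theta^{1/4}$.

Choose $p<q$ in a common block with $q-p$ minimal. If $q>p+1$, minimality shows that $p+1$ lies in another block, which contains some $r\notin[p,q]$. Express the constraints on $i$ as a family of equalities forming a tree on each block. Include $i_p=i_q$ and, in the second case, $i_{p+1}=i_r$.

Write each of the other equalities as $1_{i_k=i_l}=\E\{\varepsilon'_{i_k}\varepsilon'_{i_l}\}$, with fresh signs each time. Summing over the indices thus freed inserts unitaries that commute with all the $P_i$. Those next to $Y_p$ can be moved to the far side of the adjacent projection.

If $q=p+1$, then $S_\pi$ is an average of terms $\sum_i\tr(P_iY_pP_iM)$ with $M$ a contraction. Each is at most $\|\sum_iP_iY_pP_i\|_4\le\Theta^{1/4}$ in modulus. Otherwise $S_\pi$ is an average of terms
\[
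\sum_{i,j}\tr\big((P_iY_pP_j)(P_jM_1P_i)(P_iM_2P_j)(P_jM_3P_i)\big),
\]
with contractions $M_k$ that do not depend on $i,j$. Since $\sum_{i,j}\|P_iM_kP_j\|_4^4\le\sum_{i,j}\|P_iM_kP_j\|_2^2\le1$, H\"older's inequality gives the bound.
\end{proof}

\subsection{Cutting the surface}

The surface $\hat\Sigma$ contains a two-sided nonseparating simple closed curve $\gamma$ that avoids the caps. We may assume that $\gamma$ lies in $\G$. Cutting along it gives a connected surface $\Sigma_0$ with two new boundary circles, which we call the first and second sides of $\gamma$. Let $H$ be the loop group of the cut graph.

Apply \eqref{pres} to $\hat\Sigma_0$ with these two circles filled in. After moving the base point to the first side, and inverting and renumbering generators, we obtain the following description. The group $H$ is free on $a,x_1,\dots,x_r,u_1,\dots,u_f$. Here $a$ is the first side of $\gamma$, and the $u_i$ are lassos around the faces of $\hat\Sigma$. The last face is an ordinary one, of area $s>0$. The element
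\[
b=a^{e}q,\qquad q=w(x)\,u_1\cdots u_f,\qquad e=\pm1,
\]
follows a path $z$ to the copy of the base point on the second side, runs around $\gamma$, and returns along $z$. In $\G$ the path $z$ is a loop, and
\[
\Lambda=\langle H,z\mid zaz^{-1}=b\rangle .
\]
Thus $z,a,x,u_1,\dots,u_{f-1}$ is a free basis of $\Lambda$. The Yang--Mills measure is the product law on this basis, weighted by $\rho_s(u_f)$.

Let $\tau$ be the master field of $\Sigma_0$ with the two new circles unconstrained. Under $\tau$ the generators of $H$ are free, and $a$ and the $x_j$ are Haar unitaries. Each component of the preimage of $\hat\Sigma_0$ in $\tilde\Sigma$ is a universal cover of $\hat\Sigma_0$. So Proposition~\ref{free} shows that $\tau=\Phi$ on $H$.

\begin{lemma}\label{marg}
Under the Yang--Mills measure on $\Sigma$, we have $W_y\to\tau(y)$ in probability for each $y\in H$.
\end{lemma}

\begin{proof}
Split the last face, writing $u_f=u'u''$ with areas $s-\delta$ and $\delta$. Let $\mathbb P_0$ be the product law on $(a,x,u_1,\dots,u_{f-1},u')$, and put $b'=a^ew(x)u_1\cdots u_{f-1}u'$. Integrating out $z$, we see that the Yang--Mills law of this tuple has density $\Gamma(a,b')/Z$ relative to $\mathbb P_0$, where
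\[
\Gamma(a,b')=\int_K\rho_\delta(b'^{-1}zaz^{-1})\,dz=\sum_\lambda e^{-\delta c_\lambda/2}\chi_\lambda(a)\overline{\chi_\lambda(b')}.
\]
Both $a$ and $b'$ are Haar under $\mathbb P_0$. By H\"older's inequality, (B) and (C),
\[
\|\Gamma(a,b')\|_{L^p(\mathbb P_0)}\le\sum_\lambda e^{-\delta c_\lambda/4}=e^{o(N^2)}
\]
for a fixed $p>1$.

Next, $\Gamma(a,a)\ge1$, and $\log\Gamma(a,\cdot)$ is a $CN$-Lipschitz class function by Lemma~\ref{lip}. Both $\mu_a$ and $\mu_{b'}$ tend to the uniform measure in $\mathbb P_0$-probability. Lemma~\ref{lip} therefore gives $Z\ge e^{-o(N^2)}$.

By H\"older's inequality, events of $\mathbb P_0$-probability at most $e^{-cN^2}$ have Yang--Mills probability tending to zero. By (A) and (B), traces of words in the tuple thus converge to their free values.

Finally, $\tr u''$ has the same law as the trace of the first factor in a splitting with areas $\delta$ and $s-\delta$, because the heat kernel is central. By what we just proved, $\|u''-I\|_2^2\to2-2e^{-\delta/2}$. Traces of words are Lipschitz for $\|\cdot\|_2$, and the free values are continuous in the areas. Let $\delta\to0$.
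\end{proof}

Let $\mathcal M$ be the tracial von Neumann algebra of $(H,\tau)$. Let $\mathcal A$, $\mathcal B$ and $\mathcal Q$ be the subalgebras generated by $a$, by $b$, and by all the $x_j,u_i$. Both $a$ and $b$ are Haar unitaries free from $\mathcal Q$, and $|\tau(q)|\le e^{-s/2}<1$.

The trace $\tau$ vanishes on words in which $a$ has nonzero total exponent. So for $y\in\C[H]$, the conditional expectations
\[
E_{\mathcal A}y=\sum_j\tau(ya^{-j})a^j,\qquad E_{\mathcal B}y=\sum_j\tau(yb^{-j})b^j
\]
are finite sums. For $m$ a power of $2$, divide $[0,\pi]$ into $m$ equal intervals. Let $I_1,\dots,I_m$ be the corresponding sets $\{e^{\pm i\theta}\}$, which partition the circle.

\begin{lemma}\label{mix}
Let $g,h\in\{a,b\}$ and $y\in\C[H]$. If $g=h$, assume that the conditional expectation of $y$ onto the algebra generated by $g$ is zero. Then, in $\mathcal M$,
\[
\lim_{m\to\infty}\sum_{i,j}\|1_{I_i}(g)\,y\,1_{I_j}(h)\|_4^4=0 .
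\]
\end{lemma}

\begin{proof}
We first show that the numbers $\tau(g^kyh^ly^*)$, $(k,l)\in\mathbb Z^2$, are square summable.

Suppose $g=h$. Then $y$ is a finite sum of terms $g^j\xi g^{j'}$. Here $\xi$ is an alternating product of centered elements of $\mathcal Q$ and nonzero powers of $g$, beginning and ending in $\mathcal Q$. By freeness, $\tau(g^k\xi g^l\xi'^*)=0$ unless $k=l=0$. So only finitely many of the numbers are nonzero.

Suppose $g\ne h$, say $g=a$, and consider $\tau(a^kyb^ly')$ with $y,y'\in H$. For each $l$, only one $k$ makes the total exponent of $a$ zero. For that $k$, the word is a product of elements of the algebras $a^j\mathcal Qa^{-j}$, which are free. The words $y,y'$ contribute boundedly many factors, and $b^l$ contributes $|l|$ factors $a^jq^{\pm1}a^{-j}$ with distinct $j$. A factor that is the only one from its algebra can be replaced by its trace. So for large $|l|$ the trace is at most $|\tau(q)|^{|l|-C}$ in modulus, which is square summable.

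It follows that the measure $I\times J\mapsto\tau(1_I(g)y1_J(h)y^*)$ has a density $\kappa\in L^2$ on the torus. Put $P_i=1_{I_i}(g)$, and let $E$ be the conditional expectation onto the algebra of $g$. The case $g=h$ shows that $\sum_i\|P_iYP_i\|_2^2\to0$ when $Y\in\C[H]$ and $EY=0$, since $\bigcup_i I_i\times I_i$ has measure $1/m$. The map $Y\mapsto\sum_iP_iYP_i$ is an orthogonal projection fixing the algebra of $g$. By density,
\begin{equation}\label{masa}
\sum_i\|P_iYP_i\|_2^2\to\|EY\|_2^2\qquad\text{for all }Y\in\mathcal M .
\end{equation}

Now fix a coarser partition $\{J\}$ of the same kind, with $m_0$ parts. Pinching decreases the $2$-norm, so replacing the $I_j$ by the $J$ can only increase the sum in the lemma. That sum is therefore at most $\sum_J\sum_i\|P_i\,y1_J(h)y^*P_i\|_2^2$. By \eqref{masa}, this tends to
\[
\sum_J\|E(y1_J(h)y^*)\|_2^2=\sum_J\int\Big(\int_J\kappa(\theta,\varphi)\,d\varphi\Big)^2d\theta\le\frac{\|\kappa\|_{L^2}^2}{m_0},
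\]
where $d\theta$ and $d\varphi$ are normalized. Let $m_0\to\infty$.
\end{proof}

\subsection{Regluing with a twist}

\begin{proposition}\label{asph}
If $\hat\Sigma$ is closed and is neither $S^2$ nor $\RP$, then $W_L\to\Phi(L)$ in probability for every $L$.
\end{proposition}

\begin{proof}
Extend $W$ and $\Phi$ linearly to $\C[\Lambda]$; both are traces. Consider
\[
Y=z^{e_1}y_1\cdots z^{e_n}y_n,\qquad n\ge1,\quad e_p=\pm1,\quad y_p\in\C[H],
\]
with indices taken modulo $n$. Call $Y$ \emph{reduced} if $E_{\mathcal A}y_p=0$ whenever $(e_p,e_{p+1})=(1,-1)$, and $E_{\mathcal B}y_p=0$ whenever $(e_p,e_{p+1})=(-1,1)$.

We have $za^jz^{-1}=b^j$. So subtracting these conditional expectations changes a word, up to cyclic permutation, by words with fewer letters $z$. By induction and Lemma~\ref{marg}, it is enough to show that $W_Y\to0$ and $\Phi(Y)=0$ for reduced $Y$.

\smallskip\emph{The Wilson loop.} At finite $N$, put $P_i=1_{I_i}(a)$ and $U=\sum_i\varepsilon_iP_i$. This matrix commutes with $a$, and a multiple $\zeta U$ with $|\zeta|=1$ lies in $K$. (For $SO(N)$, every $P_i$ except the one for the eigenvalue $1$ has even rank, so $U$ or $-U$ will do.) The substitution $z\mapsto z\zeta U$ preserves Haar measure and all holonomies in $H$. It therefore preserves the Yang--Mills measure, and
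\[
\E|W_Y|^2=\E\,|\tr(UY_1\cdots UY_n)|^2 .
\]
Here $Y_p$ is $y_p$, multiplied on the left by $z^{-1}$ if $e_p=-1$, and on the right by $z$ if $e_{p+1}=1$.

Since $zP_iz^{-1}=1_{I_i}(b)$, we have
\[
\|P_iY_pP_j\|_4=\|1_{I_i}(g)\,y_p\,1_{I_j}(h)\|_4 ,
\]
where $g=a$ exactly when $e_p=1$, $h=a$ exactly when $e_{p+1}=-1$, and otherwise they equal $b$. These quantities involve only $H$. The limiting spectral measures of $a$ and $b$ have no atoms. So by Lemma~\ref{marg}, these quantities converge in probability to their values in $\mathcal M$, and $\tr P_i\to1/m$.

Because $Y$ is reduced, Lemma~\ref{mix} applies to every $p$. Use Lemma~\ref{signs}, let $N\to\infty$, and then let $m\to\infty$. We obtain $\E|W_Y|^2\to0$.

\smallskip\emph{The lifted field.} Split each $y_p$ according to homotopy classes in $\hat\Sigma_0$. This preserves reducedness, since $\tau$ vanishes on noncontractible loops. We may thus assume that each $y_p$ lies in a single class. If $Y$ is then noncontractible, $\Phi(Y)=0$ by definition.

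Otherwise, lift $Y$ to $\tilde\Sigma$. The lifts of $\gamma$ are disjoint infinite lines, and the letters $z^{e_p}$ cross lines $\ell_1,\dots,\ell_n$ in turn. Choose a gauge in which all edge variables on all the lines equal $I$. Take independent Haar elements $V_\ell$, one for each line. Multiply on the left by $V_\ell$ the variable of every edge leaving $\ell$ on its first side. This preserves Haar measure and the conjugacy class of every face holonomy, and hence the planar measure. So the planar Wilson loop of $Y$ has the law of
\begin{equation}\label{V}
\tr\big(V_{\ell_1}^{e_1}\tilde Y_1\cdots V_{\ell_n}^{e_n}\tilde Y_n\big),
\end{equation}
where $\tilde Y_p$ is the holonomy of the lift of $Y_p$, independent of the $V_\ell$.

If $\ell_p=\ell_{p+1}$, the path returns to a line from the side on which it left. Then $e_{p+1}=-e_p$, and $y_p$ is homotopic to some $a^j$ (if $e_p=1$) or $b^j$ (if $e_p=-1$). Closing the path along the line shows that $\tr\tilde Y_p$ tends to $\tau(y_pa^{-j})$ or $\tau(y_pb^{-j})$, which is zero. Thus any two adjacent letters $V_\ell^{\pm1}$, $V_\ell^{\mp1}$ are separated by an asymptotically centered matrix. By (A), applied along subsequences, \eqref{V} tends to zero. Hence $\Phi(Y)=0$.
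\end{proof}

\section{The sphere and the projective plane}\label{sph.sec}

In this section $\Sigma$ is $S^2$ or $\RP$, with total area $A$.

\subsection{Simple loops}

On $S^2$, the holonomy $h$ around a face of area $s$ has density proportional to $\rho_s(h)\rho_{A-s}(h)$.

\begin{lemma}\label{sphere}
Let $0<s<A$ and $k\ge1$. There is a number $\phi_A(k,s)$, the same for all four series, with the following property. For each $\varepsilon>0$ there is $c>0$ such that on $S^2$, for large $N$,
\[
\mathbb P\big(|\tr h^k-\phi_A(k,s)|>\varepsilon\big)\le e^{-cN^2}.
\]
\end{lemma}

\begin{proof}
\emph{Concentration.} Consider first the simply connected groups $SU(N)$, $Sp(N/2)$ and $\mathrm{Spin}(N)$. Conjugacy classes correspond to points $\theta$ of a convex alcove. Haar measure has density $\Delta(\theta)^2$, where $\Delta$ is the modulus of the Weyl denominator, and the functions $\Delta\chi_\lambda$ are the Dirichlet eigenfunctions of the alcove.

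So $\Delta\rho_t$ is a limit of multiples of the Dirichlet heat kernel $p_t(\theta_0,\cdot)$, as $\theta_0\to0$. That kernel is a Gaussian times the probability that a Brownian bridge stays in the alcove, which is log-concave by Pr\'ekopa's theorem. The density $(\Delta\rho_s)(\Delta\rho_{A-s})$ of $\theta$ is therefore $e^{-|\theta|^2/2s}$ times a log-concave function. Such measures have Gaussian concentration \cite{BGL}. As $\tr h^k$ is $O(1/N)$-Lipschitz, it concentrates about its mean at the stated rate.

The kernel of $\mathrm{Spin}(N)\to SO(N)$ has diameter $O(N^{1/2})$. By Lemma~\ref{lip}, the two heat kernels agree up to a factor $e^{O(N^{3/2})}$. So the same concentration holds for $SO(N)$.

For $U(N)$, write $h=e^{i\varphi}g$ with $g\in SU(N)$ and $|\varphi|\le\pi/N$. With $\rho'$ the heat kernel of $SU(N)$,
\[
\rho_t(h)=\text{const}\cdot\sum_{j\in\mathbb Z}e^{-(N\varphi+2\pi j)^2/2t}\rho'_t(e^{-2\pi ij/N}g).
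\]
The density of $h$ is thus a sum over pairs $(j,j')$. Since $\rho'_A$ is largest at the identity, the term $(j,j')$ has mass at most $Ce^{-c(j^2+j'^2)}$. Now $e^{2\pi ij/N}I$ is at distance $O(\sqrt{N|j|})$ from $I$ in $SU(N)$. By Lemma~\ref{lip}, the terms with $|j|,|j'|\le\eta N$ are bounded by $e^{C\sqrt\eta N^2}$ times the density for $SU(N)$. Taking $\eta$ small, we see that $\tr h^k$ concentrates for $U(N)$ as well, about the mean for $SU(N)$.

\smallskip\emph{The mean.} It remains to show that $\E\tr h^k$ has a common limit for $U(N)$, $SO(N)$ and $Sp(N/2)$. Write $\lambda+\varrho=Nl$, where $\varrho$ is half the sum of the positive roots. Then $c_\lambda=N|l|^2-\text{const}$, and $d_\lambda$ is proportional to
\[
\Pi(l)=\prod_{i<j}(l_i-l_j)\quad\text{for }U(N),\qquad
\Pi(l)=\prod_{i<j}(l_i^2-l_j^2)\prod_il_i^{\vartheta}\quad\text{otherwise}.
\]
Here $\vartheta=0$ for even orthogonal groups and $\vartheta=1$ for the others. Let $y$ run over the points $l_i$ for $U(N)$, and over the points $\pm l_i$ otherwise.

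Expand $\rho_{A-s}$ in characters, and use Weyl's formula to multiply $\chi_\lambda$ by $\tr h^k$. With $\kappa=k/N$ and $\Omega(l)=\Pi(l)e^{-sN|l|^2/2}$, this gives
\[
\E\tr h^k=\E\,\Xi(l),\qquad \Xi(l)=\frac1N\sum_\omega\frac{\Omega(l+\kappa\omega)}{\Omega(l)} .
\]
Here $\omega$ runs over the weights of the defining representation, and $l$ is random with weight $\Pi(l)^2e^{-AN|l|^2/2}$.

Let $R=\max_i|l_i|$. By residues, on any circle of radius at least $R+1$,
\begin{equation}\label{contour}
\Xi(l)=\frac{e^{-sk^2/2N}}{2\pi ik}\oint \psi(\xi)\,e^{-sk\xi}\prod_y\Big(1+\frac{\kappa}{\xi-y}\Big)\,d\xi+O(1/N).
\end{equation}
Here $\psi=1$ for $U(N)$, and $\psi(\xi)=(2\xi+2\vartheta\kappa)/(2\xi+\kappa)$ otherwise. The error term accounts for the pole of $\psi$ and the zero weight of odd orthogonal groups, and does not depend on $l$. In particular, $|\Xi(l)|\le Ce^{CR}$.

To control $R$, suppose $R\ge2$. Replace a coordinate of modulus $R$ by a point of the same lattice in $[0,2]$ that keeps $\Pi$ nonzero, and reorder. The factors of $\Pi^2$ that are removed have product at most $(2R)^{4N}$. The new ones have product at least $e^{-CN}$, because the lattice has mesh $1/N$ and each site is used at most twice. For given $R$, this map is at most $CN$-to-one. Hence
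\[
\mathbb P(R=r)\le e^{CN}(2r)^{4N}e^{-ANr^2/2}\qquad(r\ge2).
\]
So $\E\{e^{CR};R>R_0\}\to0$ for a large constant $R_0$.

Let $\nu_l$ spread mass $1/N$ uniformly over an interval of length $1/N$ about each $y$. For $R\le R_0$, comparing sums with integrals shows that the weight of $l$ is
\[
\exp\big(-\tfrac\beta2N^2J(\nu_l)+O(N\log N)\big),\qquad
J(\nu)=\tfrac A2\int x^2\,d\nu-\iint\log|x-x'|\,d\nu\,d\nu .
\]
Among probability measures with density at most $1$, the functional $J$ has a unique minimizer $\nu_*$, which is symmetric and compactly supported \cite{LM}. Enlarge $R_0$ so that $(-R_0,R_0)$ contains its support.

Every limit point of the $\nu_l$ with $R\le R_0$ is a probability measure with density at most $1$. Also, $J$ is weakly continuous on measures with uniformly bounded density and support. Rounding the quantiles of $\nu_*$ gives configurations with $\nu_l\to\nu_*$, and there are only $e^{O(N\log N)}$ configurations with $R\le R_0$. It follows that $\nu_l\to\nu_*$ in probability. By \eqref{contour},
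\[
\E\tr h^k\to\frac1{2\pi ik}\oint\exp\Big(k\int\frac{\nu_*(dx)}{\xi-x}-sk\xi\Big)d\xi ,
\]
which is the same for all three series.
\end{proof}

On $\RP$, the generator $x$ in \eqref{pres} has density proportional to $\rho_A(x^2)$.

\begin{lemma}\label{proj}
On $\RP$ the following limits hold in probability: $\tr x^k\to0$ for odd $k$, and $\tr h^k\to\phi_{2A}(k,s)$ if $h$ is the holonomy around a face of area $s\in(0,A]$.
\end{lemma}

\begin{proof}
Under Haar measure, $\mu_g$ satisfies a large deviation principle with speed $N^2$ and rate $\frac\beta2S$, where
\[
S(\mu)=\sum_{k\ge1}\frac{|\hat\mu(k)|^2}{k} .
\]
For $U(N)$ see \cite{HP1}. The case of $SU(N)$ differs only by a scalar $1+O(1/N)$. For $SO$ and $Sp$ the measures are symmetric, and this is the principle for Jacobi ensembles \cite{HP2}.

By Lemma~\ref{lip} and the Arzel\`a--Ascoli theorem, every subsequence has a further subsequence along which $N^{-2}\log\rho_A(g)=\Psi(\mu_g)+o(1)$ uniformly in $g$, with $\Psi$ continuous. Apply Varadhan's lemma. Up to a constant, $\mu_x$ has rate
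\[
\frac\beta2\sum_{k\text{ odd}}\frac{|\hat\mu(k)|^2}{k}+\Big(\frac\beta4S(\nu)-\Psi(\nu)\Big),
\]
where $\nu$ is the image of $\mu$ under squaring. Every $\nu$ arises from a $\mu$ with no odd moments, so the minimizers have no odd moments. This proves the first claim.

On the sphere of area $2A$, the equatorial holonomy has density proportional to $\rho_A^2$. Its rate is $\frac\beta2S-2\Psi$, up to a constant, which is twice the bracket above. By Lemma~\ref{sphere}, this rate has a unique minimizer $\nu_{\rm eq}$, with moments $\phi_{2A}(k,A)$. Thus $\mu_{x^2}\to\nu_{\rm eq}$ on $\RP$, which is the case $s=A$.

Let $s<A$. Given $x^2=g$, the holonomy $h$ has density $\rho_s(h)\rho_{A-s}(h^{-1}g)/\rho_A(g)$. This is also its conditional density on the sphere of area $2A$, given that the equatorial holonomy is $g$. Let $\mathsf p(g)$ be the conditional probability that $|\tr h^k-\phi_{2A}(k,s)|>\varepsilon$.

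By Lemma~\ref{sphere}, there are $g_N$ with $\mu_{g_N}\to\nu_{\rm eq}$ and $\mathsf p(g_N)\le2e^{-cN^2}$. By Lemma~\ref{lip}, the class function $\mathsf p$ satisfies $\mathsf p(g)\le e^{CN\operatorname{dist}(g,g')}\mathsf p(g')$. So $\mathsf p\to0$ uniformly on the set of $g$ with $\mu_g$ in a fixed small neighborhood of $\nu_{\rm eq}$. The second claim follows.
\end{proof}

\subsection{General loops}

\begin{proposition}\label{sph}
If $\Sigma$ is $S^2$ or $\RP$, then $W_L\to\Phi(L)$ in probability for every $L$.
\end{proposition}

\begin{proof}
Take an independent $U(N)$ Yang--Mills field on the sphere $\tilde\Sigma$. Let $W'_L$ be its Wilson loop along $\tilde L$ if $L$ is contractible, and put $W'_L=0$ otherwise. By \cite[Theorem 2.2]{DN}, $W'_L\to\Phi(L)$ in probability when the areas are positive. So it suffices to show that
\[
\cE(L,\bt):=\limsup_{N\to\infty}\E|W_L-W'_L|^2
\]
vanishes. We prove this for all nonnegative area vectors $\bt$ with sum $A$.

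Call $L$ \emph{regular} if its only multiple points are simple crossings, each with four distinct edges and faces in the graph. Any loop can be made regular without changing $W_L$ or $W'_L$. Indeed, give a thin neighborhood of the graph area zero, put the loop in general position there, and refine the graph.

Let $v$ be a crossing of a regular loop. The derivative $D_v$ lifts to the sum of the corresponding derivatives at the lifts of $v$. If $L_1$ and $L_2$ are contractible, then $\tilde L$ has a crossing at one lift and misses any other. If not, then $W'_{L_1}W'_{L_2}=0$, and either $W'_L=0$ or $\tilde L$ passes straight through each lift once. In the last case the derivative only moves area across unused edges. So \eqref{MM2} also holds for $W'$, and
\begin{equation}\label{diff}
D_v\E|W_L-W'_L|^2=2\operatorname{Re}\E\big\{(W_{L_1}W_{L_2}-W'_{L_1}W'_{L_2})\overline{(W_L-W'_L)}\big\}+O(1/N).
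\end{equation}

Let $\mathbf d_v=1_{F_1}-1_{F_2}+1_{F_3}-1_{F_4}$ be the direction of $D_v$. Let $\mathcal V$ be the span of the $\mathbf d_v$ and of the transfers of area across edges not in $L$. A function on the faces is orthogonal to $\mathcal V$ exactly when it has no jump across edges outside $L$, and its jump across $L$ stays constant as one follows $L$. Therefore:
\begin{itemize}
\item if $L$ is noncontractible, it is one-sided, and $\mathcal V^\perp$ consists of the constants;
\item if $L$ is contractible, $\mathcal V^\perp$ is spanned by $1$ and an integer-valued function $\mathsf n$ with jump $1$. We may take $\mathsf n(F)$ to be the sum of the winding numbers of $\tilde L$ about the lifts of $F$.
\end{itemize}

Suppose that $\bt'-\bt\in\mathcal V$, with coefficient $\alpha_v$ on $\mathbf d_v$. Integrate \eqref{diff} along $\bt_\sigma=\bt+\sigma(\bt'-\bt)$; by continuity this is valid even when some areas vanish. The Cauchy--Schwarz inequality and Fatou's lemma give
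\begin{equation}\label{deform}
\cE(L,\bt)\le\cE(L,\bt')+2\sum_v|\alpha_v|\int_0^1\cE(L,\bt_\sigma)^{1/2}\Big(\cE(L_1,\bt_\sigma)^{1/2}+\cE(L_2,\bt_\sigma)^{1/2}\Big)d\sigma ,
\end{equation}
where $L_1,L_2$ are the pieces at $v$. If $L_1$ is noncontractible, the term with $L_2$ may be omitted, because $W'_{L_1}=0$.

\smallskip\emph{Step 1: noncontractible loops.} Use induction on the number of crossings. At each crossing one piece is noncontractible, so the sum in \eqref{deform} vanishes. Choose $\bt'$ with all the area in one face. Then $W_L=\tr x^k$ with $k$ odd, and Lemma~\ref{proj} applies.

\smallskip\emph{Step 2: loops in an open disc $B$.} We may assume that $L$ is regular and that $\partial B$ lies in the graph. Normalize $\mathsf n$ to vanish outside $B$. By induction on the number of crossings, the sum in \eqref{deform} again vanishes.

The average $A^{-1}\sum_F\mathsf n(F)t_F$ lies between $0$ and one of the extreme values of $\mathsf n$. So we can choose $\bt'$ supported on one face outside $B$ and one face inside. Then $L$ has the holonomy of a power of a lasso around the inner face, and similarly for $\tilde L$. Lemmas~\ref{sphere} and~\ref{proj} give $\cE(L,\bt')=0$. (If the inner face has area zero, or the whole area of $\Sigma=S^2$, the holonomies are trivial.) This settles all loops on $S^2$.

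\smallskip\emph{Step 3: contractible loops in $\RP$.} A \emph{left curl} is a small counterclockwise simple loop attached at one point to the left of a strand. The point of attachment is a simple crossing. A left curl of depth $k$ consists of $k$ such curls, each attached inside the previous one. Right curls are the mirror images.

Consider regular contractible loops that meet some closed disc $B$ in a single strand, which is simple except for one left and one right curl, of any depths. Every regular contractible loop has this form, with depth zero. We use induction on the number $n$ of crossings outside $B$.

At a crossing outside $B$, each piece is noncontractible or has the same form with fewer than $n$ outside crossings. (For the piece that misses $B$, choose a new disc.) By Step 1 and induction, these crossings contribute nothing to \eqref{deform}.

Adding curls of area zero changes neither $W_L$ nor $W'_L$, nor the values of $\mathsf n$ outside $B$. Each extra level of the two curls extends the range of $\mathsf n$ inside $B$ by one in each direction. We may thus assume that every face $F$ outside $B$ has a partner $F^*$ inside $B$ with $\mathsf n(F^*)=\mathsf n(F)$. Fix the graph, containing $\partial B$, and put
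\[
M(r)=\sup\{\cE(L,\bt):\text{the area outside $B$ is at most }r\}.
\]

If the area outside $B$ is zero, then $\cE(L,\bt)=0$. Indeed, since $L$ is contractible, its outer part is homotopic, within the complementary M\"obius band, to a path in $\partial B$. So Step 2 applies.

Now let the outside area be $r$, and put $\bt'=\bt+\sum_{F\text{ outside}}t_F(1_{F^*}-1_F)$. Then $\bt'-\bt\in\mathcal V$, with $\sum_v|\alpha_v|\le Cr$, and the outside area of $\bt_\sigma$ is $(1-\sigma)r$.

At a crossing inside $B$, one piece lies in $B$ and is covered by Step 2. The other, say $L_2$, is $L$ with a curl erased. Move the area enclosed by that curl to a face just outside it, in $B$. This leaves the laws of $W_{L_2}$ and $W'_{L_2}$ unchanged, and makes them equal to $W_L$ and $W'_L$. Hence $\cE(L_2,\bt_\sigma)\le M((1-\sigma)r)$, and \eqref{deform} gives
\[
M(r)\le2C\int_0^rM(r')\,dr' .
\]
Since $M$ is bounded, Gronwall's inequality shows that $M=0$.
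\end{proof}

\section{The Makeenko--Migdal equation in the limit}

\begin{proof}[Proof of Theorem~\ref{main}]
Propositions~\ref{free}, \ref{asph} and~\ref{sph} cover all the cases of the theorem. As $|W_L|\le1$, the convergence holds in $L^2$.

Let $v$ be a simple crossing. Integrate the first equation in \eqref{MM2} along $\bt+\sigma\mathbf d_v$, and let $N\to\infty$. By bounded convergence, for small $|\sigma|$,
\[
\Phi(L,\bt+\sigma\mathbf d_v)-\Phi(L,\bt)=\int_0^\sigma\Phi(L_1,\bt+\sigma'\mathbf d_v)\,\Phi(L_2,\bt+\sigma'\mathbf d_v)\,d\sigma' .
\]
The integrand is continuous, by Section~\ref{planar.sec} when $\tilde\Sigma$ is not a sphere, and by \cite[Theorem 2.4]{DN} when it is. Differentiating at $\sigma=0$ gives \eqref{MMinf}.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AF} G.~W. Anderson and B. Farrell, Asymptotically liberating sequences of random unitary matrices, \emph{Adv. Math.} 255 (2014).
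\bibitem{AS} M. Anshelevich and A.~N. Sengupta, Quantum free Yang--Mills on the plane, \emph{J. Geom. Phys.} 62 (2012).
\bibitem{BGL} D. Bakry, I. Gentil and M. Ledoux, \emph{Analysis and Geometry of Markov Diffusion Operators}, Springer, 2014.
\bibitem{Bi} P. Biane, Free Brownian motion, free stochastic calculus and random matrices, \emph{Fields Inst. Commun.} 12 (1997).
\bibitem{CS} B. Collins and P. \'Sniady, Integration with respect to the Haar measure on unitary, orthogonal and symplectic group, \emph{Comm. Math. Phys.} 264 (2006).
\bibitem{Da} A. Dahlqvist, Large $N$ limit of Wilson loops on orientable closed surfaces in the light of Koike--Schur--Weyl duality and spin networks, arXiv:2603.11374.
\bibitem{DL1} A. Dahlqvist and T. Lemoine, Large $N$ limit of Yang--Mills partition function and Wilson loops on compact surfaces, arXiv:2201.05882.
\bibitem{DL2} A. Dahlqvist and T. Lemoine, Large $N$ limit of the Yang--Mills measure on compact surfaces II: Makeenko--Migdal equations and planar master field, arXiv:2201.05886.
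\bibitem{DN} A. Dahlqvist and J. Norris, Yang--Mills measure and the master field on the sphere, \emph{Comm. Math. Phys.} 377 (2020); arXiv:1703.10578.
\bibitem{Dr} B.~K. Driver, YM$_2$: continuum expectations, lattice convergence, and lassos, \emph{Comm. Math. Phys.} 123 (1989).
\bibitem{DGHK} B.~K. Driver, F. Gabriel, B.~C. Hall and T. Kemp, The Makeenko--Migdal equation for Yang--Mills theory on compact surfaces, \emph{Comm. Math. Phys.} 352 (2017); arXiv:1602.03905.
\bibitem{Go} W.~M. Goldman, Invariant functions on Lie groups and Hamiltonian flows of surface group representations, \emph{Invent. Math.} 85 (1986).
\bibitem{Hall} B.~C. Hall, The large-$N$ limit for two-dimensional Yang--Mills theory, \emph{Comm. Math. Phys.} 363 (2018).
\bibitem{Ham} R.~S. Hamilton, A matrix Harnack estimate for the heat equation, \emph{Comm. Anal. Geom.} 1 (1993).
\bibitem{HP1} F. Hiai and D. Petz, \emph{The Semicircle Law, Free Random Variables and Entropy}, Amer. Math. Soc., 2000.
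\bibitem{HP2} F. Hiai and D. Petz, Large deviations for functions of two random projection matrices, \emph{Acta Sci. Math. (Szeged)} 72 (2006).
\bibitem{LevyMarkov} T. L\'evy, Two-dimensional Markovian holonomy fields, \emph{Ast\'erisque} 329 (2010).
\bibitem{LevyMaster} T. L\'evy, The master field on the plane, \emph{Ast\'erisque} 388 (2017).
\bibitem{LM} T. L\'evy and M. Ma\"ida, On the Douglas--Kazakov phase transition, \emph{ESAIM Proc. Surveys} 51 (2015).
\bibitem{LY} P. Li and S.-T. Yau, On the parabolic kernel of the Schr\"odinger operator, \emph{Acta Math.} 156 (1986).
\bibitem{Magee} M. Magee, Random unitary representations of surface groups II: the large $n$ limit, \emph{Geom. Topol.} 29 (2025).
\bibitem{MM} Yu.~M. Makeenko and A.~A. Migdal, Exact equation for the loop average in multicolor QCD, \emph{Phys. Lett. B} 88 (1979).
\bibitem{Me} E.~S. Meckes, \emph{The Random Matrix Theory of the Classical Compact Groups}, Cambridge Univ. Press, 2019.
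\bibitem{Popa} S. Popa, A II$_1$ factor approach to the Kadison--Singer problem, \emph{Comm. Math. Phys.} 332 (2014).
\bibitem{Sen} A. Sengupta, Gauge theory on compact surfaces, \emph{Mem. Amer. Math. Soc.} 126 (1997).
\bibitem{Sing} I.~M. Singer, On the master field in two dimensions, in \emph{Functional Analysis on the Eve of the 21st Century}, Vol.~1, Birkh\"auser, 1995.
\bibitem{Vo} D. Voiculescu, Limit laws for random matrices and free products, \emph{Invent. Math.} 104 (1991).
\end{thebibliography}

\end{document}
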